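\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\mJ}{m\mathfrak{J}}
\newcommand{\SN}{\mathfrak{S}_N}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf The Askey biorthogonal polynomials on the torus and the meta-Jacobi algebra of rank $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}\noindent
The joint algebraic description of the Askey and Jacobi polynomials due to Vinet and Zhedanov is extended to any number of variables. A meta-Jacobi algebra of rank $N$ yields nonsymmetric polynomials that solve $N$ generalized eigenvalue problems of second order, obey $N$ recurrence relations of type $R_I$, and are biorthogonal for the Morris weight with norms in product form. They give an explicit orthogonal basis of the $L^2$ space of the circular Jacobi ensemble. Vector-valued and $q$-deformed versions are also proved.
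\end{abstract}
\hrule

\section{Introduction}

Askey \cite{Askey} found in 1982 that the monic polynomials
\begin{equation}
P_n(z;\alpha,\beta)=\frac{(\beta)_n}{(\alpha+1)_n}\,{}_2F_1\left({-n,\ \alpha+1\atop 1-\beta-n};z\right),\qquad Q_n(z;\alpha,\beta)=P_n(z;\beta,\alpha)
\label{AP}
\end{equation}
are biorthogonal on the unit circle. In this normalization the relation is
\begin{equation}
\oint_{|z|=1}P_m(z)\,Q_n(1/z)\,(1-z)^\alpha(1-1/z)^\beta\,\frac{dz}{2\pi i z}=h(n)\,\delta_{mn},
\end{equation}
where
\begin{equation}
h(s)=\frac{\Gamma(s+1)\,\Gamma(s+\alpha+\beta+1)}{\Gamma(s+\alpha+1)\,\Gamma(s+\beta+1)}. \label{h}
\end{equation}
Vinet and Zhedanov \cite{VZ} derived the properties of these polynomials from the meta-Jacobi algebra $\mJ$, which is realized by
\begin{equation}
L=(z-1)\partial_z+\alpha+1,\qquad M=L\,z\partial_z+\beta\,\partial_z,\qquad X=z. \label{rank1}
\end{equation}
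They showed that $P_n$ solves the generalized eigenvalue problem (GEVP) $MP_n=nLP_n$ and that the transposed problem leads to the biorthogonality. The two-diagonal actions of $L$ and $XL$ on the $P_n$ give a recurrence relation of type $R_I$, so the family is bispectral. The eigenfunctions of $M$ alone are the Jacobi polynomials.

Meta-algebras and the related Leonard trios are now available for the Hahn \cite{VZHahn,LV}, Pastro \cite{CVZZ} and Racah \cite{Racah} families, among others \cite{trio}. These works all concern functions of one variable. In several variables, the closest results known to us are about \emph{symmetric} polynomials. Shibukawa \cite{Shi} used analysis on symmetric cones to construct multivariate circular Jacobi polynomials, which correspond to $\beta=\bar\alpha$. He obtained a pseudo-differential equation for them and conjectured their orthogonality for arbitrary Jack parameter. Van de Bult and Rains \cite{vdBR,vdBR2} obtained symmetric multivariate Pastro polynomials, the $q$-analogues, as limits of elliptic biorthogonal functions.

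We show here that the results of \cite{VZ} hold in $N$ variables, with a free Jack parameter $k$ and no symmetry imposed on the polynomials. Let $D_i$ be the Dunkl operators of type $A$ and put
\begin{equation*}
L_i=D_i(z_i-1)+\alpha,\qquad M_i=L_i\,z_iD_i+\beta D_i,\qquad X_i=z_i .
\end{equation*}
For $\eta\in\mathbb Z_{\ge0}^N$, let $E_\eta$ be the nonsymmetric Jack polynomial and $\bar\eta$ its spectral vector. The $N$ equations
\begin{equation}
\Big(M_i+kL_i\sum_{j>i}s_{ij}\Big)P_\eta=\bar\eta_i\,L_iP_\eta,\qquad i=1,\dots,N, \label{GEVP}
\end{equation}
in which $s_{ij}$ is a transposition, have a unique polynomial solution with leading part $E_\eta$. Let $Q_\eta$ be obtained from it by exchanging $\alpha$ and $\beta$, and let $d\mu=\prod_{i<j}|z_i-z_j|^{2k}\prod_j\frac{dz_j}{2\pi iz_j}$. Our main formula is
\begin{equation}
\int_{\mathbb T^N}P_\eta(z)\,Q_\nu(1/z)\prod_{i=1}^N(1-z_i)^\alpha(1-1/z_i)^\beta\,d\mu
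=\delta_{\eta\nu}\prod_{i=1}^Nh(\bar\eta_i)\int_{\mathbb T^N}|E_\eta|^2\,d\mu . \label{main}
\end{equation}
It holds for real $k$ and complex $\alpha,\beta$ throughout the domain of absolute convergence, outside explicit hyperplanes on which the polynomials may have poles. Its case $\eta=\nu=0$ is the Morris integral \cite{FW}.

The $P_\eta$ also obey $N$ recurrence relations whose length is bounded independently of the degree. They extend to a biorthogonal basis of all Laurent polynomials. The power sums of the same operators $M_i$ have the Jacobi polynomials of type $BC_N$ as eigenfunctions. We prove the biorthogonality and the bispectrality more generally for polynomials with values in any irreducible representation of the symmetric group, in which case $\mu$ is a matrix measure.

The plan is as follows. Section \ref{s2} introduces the algebra $\mJ_N$. Section \ref{s3} solves the GEVPs, proves the biorthogonality and treats the Jacobi polynomials. Section \ref{s4} establishes the bispectrality and gives differential equations for the symmetric polynomials. Section \ref{s5} constructs nonsymmetric Pastro polynomials, and Section \ref{s6} concludes. Two computations of constants are placed in the appendices.

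\section{The meta-Jacobi algebra $\mJ_N$}\label{s2}

Let $\SN$ be the symmetric group and set $\sigma_i=\sum_{j\ne i}s_{ij}$. The rational Cherednik algebra $\mathfrak A$ is generated by $\SN$ and by elements $z_i,D_i$ ($1\le i\le N$), whose indices $\SN$ permutes by conjugation, with
\begin{equation}
[z_i,z_j]=[D_i,D_j]=0,\qquad [D_i,z_i]=1+k\sigma_i,\qquad [D_i,z_j]=-ks_{ij}\quad(i\neq j). \label{RCA}
\end{equation}
We write $x_i=z_i-1$ throughout. The relations \eqref{RCA} remain true with $x$ in place of $z$.

\begin{defi}
The meta-Jacobi algebra of rank $N$ is the subalgebra $\mJ_N$ of $\mathfrak A$ generated by $\SN$ and
\begin{equation}
L_i=D_ix_i+\alpha,\qquad M_i=L_iz_iD_i+\beta D_i,\qquad X_i=z_i,\qquad i=1,\dots,N.
\end{equation}
\end{defi}
For $N=1$ these are the operators \eqref{rank1}. The algebra $\mJ_N$ contains
\begin{equation}
x_iD_i=L_i-\alpha-1-k\sigma_i,\qquad J_i=(L_i+\beta)D_i=M_i-L_ix_iD_i. \label{xD}
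\end{equation}
Let $\mathfrak H$ be its subalgebra generated by $\SN$ and the $x_iD_i$.

\begin{rem}
In the variables $\sqrt{x_i}$, the element $4J_i$ is the square of a Dunkl operator of type $B$ acting on even functions \cite{BF}. Thus $\mJ_N$ is, with different generators, a degenerate cyclotomic double affine Hecke algebra of level two \cite{BEF}. This is the counterpart of the relation between $\mJ$ and $\mathfrak{su}(1,1)$ found in \cite{VZ}. It will not be used below.
\end{rem}

We need the Cherednik operators in both sets of variables:
\begin{equation}
y_i=x_iD_i+k\sum_{j>i}s_{ij}=D_ix_i-1-k\sum_{j<i}s_{ij},\qquad \xi_i=z_iD_i+k\sum_{j>i}s_{ij}=y_i+D_i .
\end{equation}
The $y_i$ commute, and the symmetric polynomials in them are central in $\mathfrak H$ \cite{Opdam,KS}. Note that $L_1=y_1+\alpha+1$. Let $1_r=(1,\dots,1,0,\dots,0)$ have $r$ ones.

\begin{prop}\label{shift}
For every symmetric polynomial $F$ and $1\le r\le N$,
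\begin{equation}
F(y)\,x_1\cdots x_r=x_1\cdots x_r\,F(y+1_r),\qquad D_1\cdots D_r\,F(y)=F(y+1_r)\,D_1\cdots D_r. \label{shifteq}
\end{equation}
The same relations hold with $(z,\xi)$ in place of $(x,y)$.
\end{prop}
This comes from the intertwiners of \cite{KS,BF}. Let $\omega$ be the cycle with $\omega x_i\omega^{-1}=x_{i-1}$, indices being taken modulo $N$, and put $\Phi=x_N\omega$ and $\Psi=\omega^{-1}D_N$. For $j<N$, \eqref{RCA} gives
\begin{equation*}
y_jx_N=x_N(y_j-ks_{jN}),\qquad D_Ny_j=(y_j-ks_{jN})D_N,\qquad y_j-ks_{jN}=\omega y_{j+1}\omega^{-1}.
\end{equation*}
Since $y_N=x_ND_N$ and $y_1+1=D_1x_1$, we obtain, with the convention $y_{j+N}=y_j+1$,
\begin{equation}
y_j\Phi=\Phi y_{j+1},\qquad \Psi y_j=y_{j+1}\Psi\qquad\text{for all }j. \label{inter}
\end{equation}
Now $\Phi^r=\omega^rx_1\cdots x_r$ and $\Psi^r=D_1\cdots D_r\,\omega^{-r}$. As $F(y)$ commutes with $\omega$, \eqref{shifteq} follows.

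\section{Representations of $\mJ_N$ and special functions}\label{s3}

\subsection{The modules and their Jack bases}

Let $U$ be the irreducible representation of $\SN$ labelled by a partition $\tau$, given by real orthogonal matrices $\tau(w)$. The algebra $\mathfrak A$ acts on $\V=\mathbb C[z_1,\dots,z_N]\otimes U$, with $\SN$ acting on both factors and
\begin{equation}
D_if(z)=\partial_if(z)+k\sum_{j\ne i}\tau(s_{ij})\,\frac{f(z)-f(s_{ij}z)}{z_i-z_j}.
\end{equation}
The case of trivial $U$ is called the \emph{scalar case}. We take $k$ real, with
\begin{equation}
k>-1/N\quad\text{in the scalar case},\qquad 0<|k|<1/h_\tau\quad\text{otherwise},
\end{equation}
where $h_\tau$ is the largest hook length of $\tau$. Let $c_1,\dots,c_N$ be the contents of the boxes of $\tau$. In the scalar case they are $0,1,\dots,N-1$. In all cases $1+kc_j>0$.

We use the following two known results. See \cite{Opdam,KS} for the scalar case, where the second extends from $k\ge0$ to $k>-1/N$ by analytic continuation, and \cite{Gri,DL,Dunkl} for general $\tau$.

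\begin{enumerate}
\item[(J1)] The module $\V$ has a basis of homogeneous polynomials $E_\eta$ with real coefficients such that $\xi_iE_\eta=\bar\eta_iE_\eta$. The label $\eta$ is an element of $\mathbb Z_{\ge0}^N$ together with a standard tableau of shape $\tau$. The degree of $E_\eta$ is $|\eta|=\sum\eta_i$, and its degree in each variable is at most $\max\eta$. The vectors $\bar\eta$ are pairwise distinct, and $(\bar\eta_i-\eta_i)_i$ is a rearrangement of $(kc_i)_i$. In the scalar case
\begin{equation*}
\bar\eta_i=\eta_i+k\,\#\{j:\eta_j<\eta_i\}+k\,\#\{j>i:\eta_j=\eta_i\}.
\end{equation*}
\item[(J2)] There is a finite positive matrix measure $\mu$ on the torus $\mathbb T^N$ for which the bilinear form
\begin{equation*}
\la f,g\ra_0=\int_{\mathbb T^N}g(1/z)^{T}\,d\mu(z)\,f(z)
\end{equation*}
on $U$-valued Laurent polynomials is symmetric and $\SN$-invariant and satisfies $\la z_iD_if,g\ra_0=\la f,z_iD_ig\ra_0$. The $E_\eta$ are orthogonal for it, and $\la E_\eta,E_\eta\ra_0>0$. In the scalar case $\mu$ is the measure in \eqref{main}. For general $\tau$ it was constructed by Dunkl \cite{Dunkl}.
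\end{enumerate}

By translation, the $E_\eta(x)$ form an eigenbasis of the $y_i$ with the same eigenvalues. Call $a\in\mathbb C$ \emph{regular} if $a+m+kc_j\ne0$ for all $j$ and all integers $m\ge1$. Every $a$ with $\re a\ge0$ is regular. If $a$ is regular, then $D_ix_i+a$ is invertible on $\V$, because it is conjugate to $y_1+1+a$. The same is true of $D_iz_i+a$. \emph{We assume that $\alpha$, $\beta$ and $\alpha+\beta$ are regular.} In Sections \ref{s3} and \ref{s4} and Appendix \ref{A}, a prime denotes the exchange of $\alpha$ and $\beta$.

\subsection{GEVP bases}

Introduce the invertible operator
\begin{equation}
G=\prod_{i=1}^N\frac{\Gamma(y_i+\alpha+1)}{\Gamma(y_i+\alpha+\beta+1)},\qquad GE_\eta(x)=g_\eta E_\eta(x),\qquad g_\eta=\prod_{i=1}^N\frac{\Gamma(\bar\eta_i+\alpha+1)}{\Gamma(\bar\eta_i+\alpha+\beta+1)}. \label{G}
\end{equation}
For $N=1$ it is Euler's beta transform. Multipliers of this kind are familiar from the Laplace transform of Jack polynomials \cite{BF,SZ,Shi}.

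On any finite set, a symmetric function agrees with a symmetric polynomial. Working degree by degree, we see that $G$ commutes with $\mathfrak H$ and obeys \eqref{shifteq}. The case $r=1$, conjugated by permutations, gives
\begin{equation}
G\,x_i(L_i+\beta)=x_iL_i\,G,\qquad (L_i+\beta)D_i\,G=L_i\,G\,D_i. \label{Grel}
\end{equation}
We have $z_iD_i=x_iD_i+D_i$ and $z_i(D_iz_i+\alpha+\beta)=x_i(L_i+\beta)+L_i+\beta+z_iD_i$. Hence
\begin{align}
A_i&:=G\,D_i\,G^{-1}=D_i+\beta L_i^{-1}D_i,\label{Ai}\\
C_i&:=G\,z_iD_i\,G^{-1}=x_iD_i+A_i=L_i^{-1}M_i,\label{Ci}\\
B_i&:=G\,z_i(D_iz_i+\alpha+\beta)\,G^{-1}=z_iL_i+\beta+C_i.\label{Bi}
\end{align}
By \eqref{Ci}, the operator on the left of \eqref{GEVP} equals $L_iG\xi_iG^{-1}$. Since $L_i$ is invertible, the system \eqref{GEVP} says exactly that $G^{-1}P_\eta$ is a joint eigenvector of the $\xi_i$. Together with (J1), this proves the following.

\begin{prop}\label{pGEVP}
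For each label $\eta$, the solutions in $\V$ of the $N$ GEVPs \eqref{GEVP} are the multiples of
\begin{equation}
P_\eta(z;\alpha,\beta)=g_\eta^{-1}\,G\,E_\eta(z)=\sum_\nu b_{\eta\nu}\,\frac{g_\nu}{g_\eta}\,E_\nu(z-1), \label{P}
\end{equation}
where the binomial coefficients $b_{\eta\nu}$ are defined by $E_\eta(z)=\sum_\nu b_{\eta\nu}E_\nu(z-1)$. The difference $P_\eta-E_\eta$ has degree less than $|\eta|$, so the $P_\eta$ form a basis of $\V$.
\end{prop}

We call the $P_\eta$ the \emph{Askey polynomials on the torus} and set $Q_\eta=P_\eta(z;\beta,\alpha)$. For $N=1$, \eqref{P} is the expansion of \eqref{AP} about $z=1$. For $\beta=0$ we have $P_\eta=E_\eta$.

\subsection{Askey polynomials and their biorthogonal partners}

With principal branches, put
\begin{equation}
\varphi(z)=\prod_{i=1}^N(1-z_i)^\alpha(1-1/z_i)^\beta,\qquad \la f,g\ra=\la f,g\ra_{\alpha,\beta}=\la\varphi f,g\ra_0 .
\end{equation}
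We suppose that
\begin{equation}
\begin{aligned}
&\re(\alpha+\beta)>-1-\min\{0,k(N-1)\}&&\text{in the scalar case},\\
&\re(\alpha+\beta)>0&&\text{otherwise}.
\end{aligned}\label{range}
\end{equation}
The first line is the domain of absolute convergence of the Morris integral. The form $\la\,,\ra$ is $\SN$-invariant and holomorphic in $(\alpha,\beta)$, and $\la f,g\ra_{\alpha,\beta}=\la g,f\ra_{\beta,\alpha}$.

\subsubsection{The transposed operators}

We write $O_1^T=O_2$ to mean that $\la O_1f,g\ra=\la f,O_2g\ra$ for all $f,g\in\V$. By the symmetry just noted, such an identity has a mirror image $(O_2')^T=O_1'$.

The function $\varphi$ is symmetric and satisfies $x_iz_i\partial_i\varphi=(\alpha z_i+\beta)\varphi$. Therefore
\begin{equation*}
z_iD_i(\varphi\,x_if)=\varphi\,(z_iL_i+\beta)f .
\end{equation*}
If $\re(\alpha+\beta)>1$, then $\varphi$ is of class $C^1$ on the torus. The operator $z_iD_i$ is continuous from $C^1$ to $C^0$, so its symmetry in (J2) extends to $C^1$ functions by density. We obtain
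\begin{equation*}
\la(z_iL_i+\beta)f,g\ra=\la\varphi\,x_if,z_iD_ig\ra_0=\la\varphi f,(z_i^{-1}-1)z_iD_ig\ra_0=-\la f,x_iD_ig\ra .
\end{equation*}
The equality of the outer members extends analytically to the domain \eqref{range}. With its mirror image, it reads
\begin{equation}
(z_iL_i+\beta)^T=-x_iD_i,\qquad (x_iD_i)^T=-(z_iL_i'+\alpha). \label{Pearson}
\end{equation}
By \eqref{xD} we have $x_iL_i=(z_iL_i+\beta)-x_iD_i-(\alpha+\beta+1+k\sigma_i)$. Hence \eqref{Pearson} implies
\begin{equation}
(x_iL_i)^T=x_iL_i'. \label{xL}
\end{equation}

The essential step is to transpose $C_i=L_i^{-1}M_i$, which involves an inverse. Given $f,g\in\V$, set $u=L_i^{-1}D_if$ and $v=(L_i')^{-1}D_ig$. Then $C_if=z_iD_if+\beta u=(z_iL_i+\beta)u$, and likewise $C_i'g=(z_iL_i'+\alpha)v$. By \eqref{Pearson},
\begin{equation*}
\la C_if,g\ra=-\la u,x_iD_ig\ra=-\la u,x_iL_i'v\ra,\qquad \la f,C_i'g\ra=-\la x_iD_if,v\ra=-\la x_iL_iu,v\ra .
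\end{equation*}
These two quantities agree by \eqref{xL}. Using \eqref{Ci}, \eqref{Bi} and \eqref{Pearson} once more, we conclude that
\begin{equation}
C_i^T=C_i',\qquad B_i^T=C_i'-x_iD_i=A_i',\qquad A_i^T=B_i'. \label{ABC}
\end{equation}

\subsubsection{Biorthogonality relation}

Consider the bilinear form $[f,g]=\la Gf,G'g\ra$ on $\V$. It is $\SN$-invariant, and \eqref{ABC} says that
\begin{equation}
[z_i(D_iz_i+\alpha+\beta)f,\,g]=[f,D_ig],\qquad [f,\,z_i(D_iz_i+\alpha+\beta)g]=[D_if,g]. \label{contra}
\end{equation}
The operator $D_iz_i+\alpha+\beta$ is invertible on each homogeneous component of $\V$. Every homogeneous polynomial of positive degree is thus a sum of terms $z_i(D_iz_i+\alpha+\beta)f_i$, with $f_i$ of degree one less. By induction on the degrees, a form obeying \eqref{contra} is determined by its restriction to $U\times U$. By Schur's lemma, an invariant form obeying \eqref{contra} is then unique up to a factor.

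A second such form is $\la Wf,g\ra_0$, where
\begin{equation*}
W=\prod_{i=1}^N\frac{\Gamma(\xi_i+1)}{\Gamma(\xi_i+\alpha+\beta+1)} .
\end{equation*}
Indeed, the first relation in \eqref{Grel}, with $(x,\alpha,\beta)$ replaced by $(z,0,\alpha+\beta)$, is $Wz_i(D_iz_i+\alpha+\beta)=z_iD_iz_iW$. Moreover $\la z_iD_iz_iWf,g\ra_0=\la Wf,D_ig\ra_0$ by (J2). This gives the first half of \eqref{contra}. The second half follows because the form is symmetric, $W$ being diagonal in an orthogonal basis. The form is also invariant and nonzero. Therefore
\begin{equation}
\la Gf,G'g\ra=\kappa\,\la Wf,g\ra_0 \label{kappa}
\end{equation}
for some constant $\kappa$. We show in Appendix \ref{A} that $\kappa=1$. Now take $f=E_\eta$ and $g=E_\nu$. The eigenvalue of $W$ on $E_\eta$, divided by $g_\eta g_\eta'$, is $\prod_ih(\bar\eta_i)$. We have reached the main result.

\begin{prop}\label{pbi}
For every $N$ and $\tau$, and all regular $\alpha,\beta$ in the domain \eqref{range},
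\begin{equation}
\la P_\eta,Q_\nu\ra=\delta_{\eta\nu}\,\la E_\eta,E_\eta\ra_0\prod_{i=1}^N\frac{\Gamma(\bar\eta_i+1)\,\Gamma(\bar\eta_i+\alpha+\beta+1)}{\Gamma(\bar\eta_i+\alpha+1)\,\Gamma(\bar\eta_i+\beta+1)} . \label{bi}
\end{equation}
In the scalar case this is \eqref{main}.
\end{prop}

\begin{rem}
The Jack norms $\la E_\eta,E_\eta\ra_0$ are known products \cite{Opdam,Dunkl}. In degree zero, \eqref{bi} is the matrix version $\int\varphi\,d\mu=\prod_jh(kc_j)\int d\mu$ of the Morris integral.
\end{rem}

\subsection{A basis of the Laurent polynomials}

In this subsection and the next we are in the scalar case. The polynomials are not dense in $L^2(\mathbb T^N)$. A complete system is obtained by alternating the two families, as Cantero, Moral and Vel\'azquez \cite{CMV} did on the circle. Let $Z=z_1\cdots z_N$ and define
\begin{equation}
(\psi_\eta,\widetilde\psi_\eta)=
\begin{cases}
\big(Z^{-n}P_\eta(z),\ Z^{-n}Q_\eta(z)\big)&\text{if }\max\eta=2n+1,\\[2pt]
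\big(Z^{n}Q_\eta(1/z),\ Z^{n}P_\eta(1/z)\big)&\text{if }\max\eta=2n.
\end{cases}
\end{equation}

Let $\V_m$ be the space of polynomials of degree at most $m$ in each variable. By (J1) and a count of dimensions, it is spanned by the $E_\eta$ with $\max\eta\le m$. It is invariant under translation, and hence under $G$ and $G'$. So the $P_\eta$ with $\max\eta\le m$ form a basis of $\V_m$, and so do the $Q_\eta$.

The spaces $\mathfrak W_m=Z^{-\lfloor m/2\rfloor}\V_m$ increase with $m$ and exhaust the Laurent polynomials. Put $\V_{-1}=\mathfrak W_{-1}=0$. The pair $\V_{m-1}\subset\V_m$ is carried onto the pair $\mathfrak W_{m-1}\subset\mathfrak W_m$ by $f\mapsto Z^{-n}f$ if $m=2n+1$, and by $f\mapsto Z^nf(1/z)$ if $m=2n$. The first map preserves the form $\la\,,\ra$, and the second exchanges its two arguments. Thus the $\psi_\eta$ with $\max\eta=m$ span a complement of $\mathfrak W_{m-1}$ in $\mathfrak W_m$, as do the $\widetilde\psi_\eta$. By \eqref{bi}, these two sets are biorthogonal and $\la\psi_\eta,\mathfrak W_{m-1}\ra=\la\mathfrak W_{m-1},\widetilde\psi_\eta\ra=0$. Finally, when $\beta=\bar\alpha$ we have $\varphi\ge0$ and $\widetilde\psi_\eta(1/z)=\overline{\psi_\eta(z)}$ on the torus. This proves the following.

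\begin{prop}
The $\psi_\eta$ and the $\widetilde\psi_\eta$ are biorthogonal bases of the Laurent polynomials, with the norms \eqref{bi}. For $\beta=\bar\alpha$, the $\psi_\eta$ form a complete orthogonal basis of $L^2(\mathbb T^N,\varphi\,d\mu)$, the $L^2$ space of the circular Jacobi ensemble.
\end{prop}

\subsection{Jacobi polynomials}

Let $k\ge0$, and let $\alpha,\beta$ be real with $\beta<1$ and $\alpha+\beta>-1$. Put $\rho=\prod_iz_i^{-\beta}(1-z_i)^{\alpha+\beta}$ and
\begin{equation*}
(f,g)=\int_{[0,1]^N}f\,g\,\rho\prod_{i<j}|z_i-z_j|^{2k}\,dz .
\end{equation*}
For a partition $\lambda$, let $E_\lambda^+$ be the symmetric Jack polynomial. Up to a factor, it is the only symmetric polynomial on which every symmetric $F(\xi)$ acts by $F(\bar\lambda)$. The Jacobi polynomial $\hat P_\lambda$ of type $BC_N$ is the symmetric polynomial with leading part $E_\lambda^+$ that is orthogonal to all symmetric polynomials of lower degree \cite{BO}.

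A direct computation gives $\rho\,M_if=D_i\big(\rho\,z_i(z_i-1)D_if\big)$. If $-\beta$ and $\alpha+\beta$ exceed $1$, the extension of $\rho$ by zero is of class $C^1$ on $\mathbb R^N$. The $D_i$ are antisymmetric for the weight $\prod_{i<j}|z_i-z_j|^{2k}$ on $\mathbb R^N$ \cite{DX}. Hence
\begin{equation*}
(M_if,g)=\big(z_i(1-z_i)D_if,\,D_ig\big)=(f,M_ig),
\end{equation*}
and this extends to the stated range by analytic continuation.

The operator $H_r=\sum_iM_i^r$ is therefore symmetric for $(\,,)$. It preserves the symmetric polynomials and does not raise the degree, so $H_r\hat P_\lambda$ is again orthogonal to those of degree less than $|\lambda|$. The degree-preserving part of $H_r$ is $\sum_i\big((D_iz_i+\alpha)z_iD_i\big)^r$. This commutes with $\SN$ and with every symmetric $F(\xi)$, so it has $E_\lambda^+$ as an eigenvector. Thus $H_r\hat P_\lambda$ is a multiple of $\hat P_\lambda$. On symmetric polynomials, $H_r$ acts as a differential operator with principal part $\sum_i(z_i(z_i-1))^r\partial_i^{2r}$. We conclude:

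\begin{prop}
The elements $H_1,\dots,H_N$ of $\mJ_N$ act on symmetric polynomials as commuting, algebraically independent differential operators. The Jacobi polynomials $\hat P_\lambda$ are a joint eigenbasis.
\end{prop}

\section{Algebraic derivation of the bispectral properties}\label{s4}

\subsection{Action of $L_i$ and $R_i=X_iL_i$ in the basis $\{P_\eta\}$}

Let $\tau$ be arbitrary again, and let $\mathcal P$ be the linear map $E_\eta\mapsto P_\eta$. Then $\mathcal P=GG_z^{-1}$, where $G_z$ is given by \eqref{G} with $\xi$ in place of $y$. In particular $\mathcal P$ commutes with $\SN$. Put $\Lambda_i=D_iz_i+\alpha$. The relations \eqref{Grel} for $G_z$ and the definitions \eqref{Ai}--\eqref{Bi} give
\begin{equation*}
A_i\mathcal P=\mathcal P\,(1+\beta\Lambda_i^{-1})D_i,\qquad C_i\mathcal P=\mathcal P\,z_iD_i,\qquad B_i\mathcal P=\mathcal P\,z_i\Lambda_i .
\end{equation*}
Since $L_i=C_i-A_i+\alpha+1+k\sigma_i$ and $R_i=B_i-C_i-\beta$, we find
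\begin{align}
L_iP_\eta&=\mathcal P\big[\Lambda_i-(1+\beta\Lambda_i^{-1})D_i\big]E_\eta,\label{Lact}\\
R_iP_\eta&=\mathcal P\big[z_i\Lambda_i-z_iD_i-\beta\big]E_\eta.\label{Ract}
\end{align}

Let $\mathcal O(\eta)$ be the set of labels $\nu$ such that $\bar\nu$ is a rearrangement of $\bar\eta$. Define $\mathcal O^\pm(\eta)$ in the same way, with any one entry of $\bar\eta$ first changed by $\pm1$. These sets have at most $N!$ and $N\cdot N!$ elements respectively. The $E_\nu$ with $\nu\in\mathcal O(\eta)$ span a joint eigenspace of the symmetric polynomials in $\xi$. This space is stable under $\SN$, $z_iD_i$ and $\Lambda_i^{\pm1}$.

From now on take $\Phi=z_N\omega$. By \eqref{inter} in the variables $z$, the operators $\Phi$ and $\Psi$ send each Jack polynomial to a multiple of another one, rotating the spectral vector and changing one entry by $+1$ and $-1$ respectively. The operators $z_i$ and $D_i$ differ from $\Phi$ and $\Psi$ only by permutations on either side. So only labels in $\mathcal O(\eta)\cup\mathcal O^-(\eta)$ occur in \eqref{Lact}, and only labels in $\mathcal O(\eta)\cup\mathcal O^+(\eta)$ occur in \eqref{Ract}.

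\subsection{Bispectrality}

Insert \eqref{Lact} and \eqref{Ract} in the identity $R_iP_\eta=z_iL_iP_\eta$. With Proposition \ref{pGEVP}, this gives the following.

\begin{prop}
The Askey polynomials on the torus are bispectral. Besides the $N$ equations \eqref{GEVP}, they satisfy the $N$ recurrence relations of type $R_I$
\begin{equation}
\sum_{\nu\in\mathcal O(\eta)\cup\mathcal O^+(\eta)}r^{(i)}_{\eta\nu}\,P_\nu(z)=z_i\sum_{\nu\in\mathcal O(\eta)\cup\mathcal O^-(\eta)}l^{(i)}_{\eta\nu}\,P_\nu(z). \label{rec}
\end{equation}
Here $l^{(i)}$ and $r^{(i)}$ are the matrices, in the Jack basis, of the bracketed operators in \eqref{Lact} and \eqref{Ract}. Each side has at most $(N+1)!$ terms, whatever the degree.
\end{prop}

For $N=1$, \eqref{rec} is the relation obtained in \cite{VZ}:
\begin{equation*}
(n+\alpha+1)P_{n+1}-(n+\beta)P_n=z\Big[(n+\alpha+1)P_n-\frac{n(n+\alpha+\beta)}{n+\alpha}P_{n-1}\Big].
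\end{equation*}

\begin{rem}
The coefficients in \eqref{rec} can be read from the known action of $\SN$, $\Phi$ and $\Psi$ \cite{KS,DL}. In the scalar case, with $E_\eta$ monic, $\Phi E_\eta=E_{(\eta_2,\dots,\eta_N,\eta_1+1)}$, $\Psi\Phi=\xi_1+1$, and $\Psi E_\eta=0$ if $\eta_N=0$. For $s=s_{i,i+1}$ one has $sE_\eta=E_\eta$ if $\eta_i=\eta_{i+1}$, and $sE_\eta=E_{s\eta}+k(\bar\eta_i-\bar\eta_{i+1})^{-1}E_\eta$ if $\eta_i<\eta_{i+1}$.
\end{rem}

\subsection{Contiguity relation}

Let $\mathcal L=\prod_i(y_i+\alpha+1)$, a central element of $\mathfrak H$. The shift $(\alpha,\beta)\to(\alpha+1,\beta-1)$ turns $G$ into $\mathcal LG$. Hence
\begin{equation}
\mathcal L\,P_\eta(z;\alpha,\beta)=\prod_{i=1}^N(\bar\eta_i+\alpha+1)\;P_\eta(z;\alpha+1,\beta-1).
\end{equation}

\subsection{Symmetric polynomials and differential operators}

Consider the scalar case with $k\ge0$, and put $P_\lambda^+=\mathcal PE_\lambda^+$. These symmetric polynomials are eigenvectors of $G\prod_i(u+\xi_i)\,G^{-1}$, where $u$ is a parameter. We claim that a single factor $\mathcal L$ removes all the inverses from this operator, so that
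\begin{equation*}
\mathcal M(u)=\mathcal L\,G\prod_{i=1}^N(u+\xi_i)\,G^{-1}
\end{equation*}
acts as an element of $\mJ_N$.

Write $D_I=\prod_{i\in I}D_i$ and $x_I=\prod_{i\in I}x_i$. For $j\notin I$, \eqref{RCA} gives
\begin{equation}
D_I\,D_jx_j=\Big(D_jx_j-k\sum_{i\in I}s_{ij}\Big)D_I. \label{DI}
\end{equation}
Now $\xi_j=D_jx_j-1-k\sum_{i<j}s_{ij}+D_j$ involves no index larger than $j$. By \eqref{DI} and induction on $r$, the product $\prod_{j\le r}(u+\xi_j)$ is a sum of terms $h_I(u)D_I$ with $I\subset\{1,\dots,r\}$ and $h_I(u)\in\mathfrak H$. Each term contains at most $r$ Dunkl operators.

Since $G$ and $\mathcal L$ commute with $\mathfrak H$, it remains to examine $\mathcal LGD_IG^{-1}$. After a permutation we may take $I=\{1,\dots,r\}$. Put
\begin{equation*}
\Pi_r=\prod_{j\le r}(y_j+\alpha+\beta+1)\prod_{j>r}(y_j+\alpha+1).
\end{equation*}
Then \eqref{shifteq} gives
\begin{equation}
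\mathcal L\,G\,D_I\,G^{-1}=\Pi_r\,D_I,\qquad G^{-1}x_I\,\mathcal L\,G=x_I\,\Pi_r. \label{Pi}
\end{equation}
By \eqref{DI}, $\prod_{j\le r}(y_j+\alpha+\beta+1)\,D_I=J_1\cdots J_r$. This proves the claim. Each term of $\mathcal M(u)$ contains at most $2N$ Dunkl operators. Both $\mathcal L$ and $\mathcal M(u)$ commute with $\SN$, so they act on symmetric polynomials as differential operators.

The elementary symmetric polynomial $e_r(z)$ is a linear combination of the $x_I$. By \eqref{Pi}, $G^{-1}e_r(z)\mathcal LG$ therefore acts as an element of $\mathfrak A$, and so does $G^{-1}\mathcal LG=\mathcal L$. We saw above that the generators of $\mathfrak A$ act on the Jack basis with boundedly many terms. Altogether we have:

\begin{prop}
The symmetric Askey polynomials satisfy
\begin{equation}
\mathcal M(u)\,P_\lambda^+=\prod_{i=1}^N\big(u+\lambda_i+k(N-i)\big)\;\mathcal L\,P_\lambda^+ ,
\end{equation}
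where $\mathcal L$ and $\mathcal M(u)$ are differential operators of orders $N$ and at most $2N$. For $1\le r\le N$, both $\mathcal LP_\lambda^+$ and $e_r(z)\mathcal LP_\lambda^+$ are linear combinations of a number of $P_\nu^+$ that is bounded independently of $\lambda$.
\end{prop}

\begin{rem}
By \eqref{bi}, the $P_\lambda^+$ and their partners are biorthogonal, with norms $\la E_\lambda^+,E_\lambda^+\ra_0\prod_ih(\bar\lambda_i)$. For $\beta=\bar\alpha$ they are, up to normalization, Shibukawa's polynomials of multiplicity $d=2k$. We thus obtain the orthogonality for all $d>0$ conjectured in \cite[Conjecture 4.2]{Shi}. This symmetric consequence is the $q=1$ counterpart of the biorthogonality in \cite{vdBR,vdBR2}.
\end{rem}

\section{The $q$-deformation}\label{s5}

Let $0<q,t<1$, write $t=q^k$, and let $|a|,|b|<1$. On scalar Laurent polynomials define
\begin{gather*}
T_i=t+\frac{tz_i-z_{i+1}}{z_i-z_{i+1}}(s_{i,i+1}-1),\qquad \pi f=f(qz_N,z_1,\dots,z_{N-1}),\\
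Y_N=t^{N-1}\pi T_1^{-1}\cdots T_{N-1}^{-1},\qquad Y_i=t^{-1}T_iY_{i+1}T_i .
\end{gather*}
In this section and Appendix \ref{B}, $E_\eta$ is the nonsymmetric Macdonald polynomial, with $Y_iE_\eta=q^{\bar\eta_i}E_\eta$, and a prime denotes the substitution $(q,t)\to(1/q,1/t)$. The form is now
\begin{equation*}
\la f,g\ra=\int_{\mathbb T^N}f(z)g(1/z)\prod_i\frac{(z_i,\,q/z_i;q)_\infty}{(az_i,\,bq/z_i;q)_\infty}\prod_{i<j}\frac{(z_i/z_j,\,qz_j/z_i;q)_\infty}{(tz_i/z_j,\,qtz_j/z_i;q)_\infty}\prod_j\frac{dz_j}{2\pi iz_j},
\end{equation*}
and $\la\,,\ra_0$ is the same integral without the first product. We use three standard facts \cite{Mac,BFq}. The second product is invariant under $\pi$. The identity $\la T_if,T_i'g\ra_0=\la f,g\ra_0$ holds, and it remains true when a symmetric factor is inserted in the weight. Finally, $\la E_\eta,E_\nu'\ra_0$ is nonzero exactly when $\eta=\nu$.

Abbreviate $\zeta=z_N$ and $Y=Y_N$. The shift $\pi$ multiplies the weight by $r=(1-a\zeta)/(b-\zeta)$, and no pole is crossed when the radius of $z_1$ moves from $1$ to $q$. Hence
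\begin{equation}
\la r\,Yf,\,Y'g\ra=\la f,g\ra . \label{qP}
\end{equation}
On the hyperplane $z_i=0$ we have $T_i^{-1}f=t^{-1}s_{i,i+1}f$ for every polynomial $f$. It follows that $Yf=f$ at $\zeta=0$, so the $q$-Dunkl operator $\nabla=\zeta^{-1}(1-Y)$ of \cite{BFq} preserves polynomials. Put
\begin{equation*}
K_u=1-aY-u\nabla,\qquad \widetilde K_u=b-Y'-u\nabla',\qquad \mathsf L_u=1-a\zeta^{-1}Y\zeta-u\nabla .
\end{equation*}
These operators are invertible on polynomials, because their degree-preserving parts are. Also $\nabla K_u=\mathsf L_u\nabla$. The analogues of $G\xi_iG^{-1}$ and $G'\xi_iG'^{-1}$ are
\begin{gather}
\mathsf C_N=K_1K_b^{-1}Y=Y+(b-1)\mathsf L_b^{-1}\nabla Y=\mathsf L_b^{-1}\mathsf L_1Y,\qquad \mathsf C_i=t^{-1}T_i\mathsf C_{i+1}T_i,\label{qC}\\
\widetilde{\mathsf C}_N=\widetilde K_a\widetilde K_1^{-1}Y',\qquad \widetilde{\mathsf C}_i=t\,T_i'\,\widetilde{\mathsf C}_{i+1}T_i'.\nonumber
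\end{gather}

\begin{prop}
There are unique polynomials $P_\eta$, $Q_\eta$ with leading parts $E_\eta$, $E'_\eta$ such that $\mathsf C_iP_\eta=q^{\bar\eta_i}P_\eta$ and $\widetilde{\mathsf C}_iQ_\eta=q^{-\bar\eta_i}Q_\eta$ for all $i$. The equations for $P_\eta$ are the $N$ GEVPs
\begin{equation}
\mathsf L_1Y\,T_{N-1}\cdots T_i\,P_\eta=t^{N-i}q^{\bar\eta_i}\;\mathsf L_b\,T_{N-1}^{-1}\cdots T_i^{-1}P_\eta .
\end{equation}
With $h_q(s)=(aqs,bqs;q)_\infty/(qs,abqs;q)_\infty$, one has
\begin{equation}
\la P_\eta,Q_\nu\ra=\delta_{\eta\nu}\,\la E_\eta,E_\eta'\ra_0\,\frac{\la1,1\ra}{\la1,1\ra_0}\prod_{i=1}^N\frac{h_q(q^{\bar\eta_i})}{h_q(t^{N-i})}. \label{qbi}
\end{equation}
Let $\mathsf R=b-a\zeta-Y^{-1}(b-\zeta)$. The expansion of $\mathsf RP_\eta$ in the $P_\nu$ involves only $|\nu|\in\{|\eta|,|\eta|+1\}$, and that of $\zeta^{-1}\mathsf RP_\eta$ only $|\nu|\in\{|\eta|-1,|\eta|\}$.
\end{prop}

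To prove this, let $f,g$ be polynomials and set $f_1=Yf$, $\bar g=g(1/z)$ and $\bar g_1=(Y'g)(1/z)$. Then
\begin{align*}
\zeta K_1f&=(\zeta-1)f+(1-a\zeta)f_1,&(\widetilde K_ag)(1/z)&=(b-a\zeta)\bar g-(1-a\zeta)\bar g_1,\\
\zeta K_bf&=(\zeta-b)f+(b-a\zeta)f_1,&(\widetilde K_1g)(1/z)&=(b-\zeta)\bar g-(1-\zeta)\bar g_1 .
\end{align*}
Multiply the two entries of the first line and subtract $r$ times the product of those of the second. The mixed terms cancel, leaving $\zeta(1-a)(1-b)(rf_1\bar g_1-f\bar g)$. After division by $\zeta$ this has integral zero, by \eqref{qP}. Hence $\la K_1f,\widetilde K_ag\ra=\la rK_bf,\widetilde K_1g\ra$. Replace $f$ by $K_b^{-1}Yf$ and $g$ by $\widetilde K_1^{-1}Y'g$, and use \eqref{qP} again. This gives the case $i=N$ of
\begin{equation}
\la\mathsf C_if,\widetilde{\mathsf C}_ig\ra=\la f,g\ra, \label{unit}
\end{equation}
and the other cases follow from the invariance under the $T_i$.

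We now use Macdonald's triangularity argument. Order the labels by degree. Since $\mathsf C_i-Y_i$ and $\widetilde{\mathsf C}_i-Y_i'$ lower the degree, $\mathsf C_i$ and $\widetilde{\mathsf C}_i$ are triangular in the bases $E_\eta$ and $E_\eta'$. Restrict to degrees at most $d$. As $a$ and $b$ increase to $1$, the first product in the weight tends to $1$ boundedly almost everywhere. For real $a,b$ close enough to $1$, the leading minors of the Gram matrix are therefore nonzero, and the Gram--Schmidt process yields biorthogonal bases. In these bases \eqref{unit} makes $\mathsf C_i$ and $\widetilde{\mathsf C}_i$ both upper and lower triangular, hence diagonal.

So the $\mathsf C_i$ commute with each other, as do the $\widetilde{\mathsf C}_i$. Their entries are rational in $a$ and $b$, and the commutativity thus holds for all $|a|,|b|<1$. Their joint diagonal entries are distinct, which gives the existence and uniqueness of $P_\eta$ and $Q_\eta$. By \eqref{unit}, $\la P_\eta,Q_\nu\ra=0$ for $\eta\ne\nu$. The norms are computed in Appendix \ref{B}.

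Lastly, \eqref{qP} gives $\la\mathsf Rf,g\ra=\la f,\widetilde K_ag\ra$ and hence $\la\zeta^{-1}\mathsf Rf,g\ra=\la f,\widetilde K_a\zeta g\ra$. Thus $\mathsf RP_\eta$ is orthogonal to all polynomials of degree less than $|\eta|$, and $\zeta^{-1}\mathsf RP_\eta$ to those of degree less than $|\eta|-1$. The operator $\zeta^{-1}\mathsf R=\zeta^{-1}Y^{-1}\zeta\,\mathsf L_b$ preserves polynomials and does not raise the degree. This proves the last assertion for real $a,b$ near $1$, where the norms are nonzero. It follows in general by rationality.

\section{Conclusion}\label{s6}

The description of the Askey and Jacobi polynomials by a meta-algebra carries over to every rank. The operators $L_i$, $M_i$, $X_i$ account for the biorthogonality and both spectral problems of the Askey polynomials on the torus, for every $\SN$-type, and also for the Jacobi polynomials of type $BC_N$. The key identity is the transposition rule \eqref{ABC} for $L_i^{-1}M_i$, whose $q$-analogue is \eqref{unit}.

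Some questions are not settled here. The Laurent basis and the $q$-deformation were obtained in the scalar case only. We have not shown that the Morris weight is the only one-body modification of the circular ensemble with such polynomials. It would also be natural to look for meta-Hahn and meta-Racah algebras of rank $N$.

\appendix

\section{The determination of $\kappa$}\label{A}

Fix a real $u\ne0$ in $U$ and put $m(\alpha,\beta)=\la u,u\ra_{\alpha,\beta}/\la u,u\ra_0$. In degree zero, \eqref{kappa} reads $m=\kappa\prod_jh(kc_j)$. We must therefore show that
\begin{equation}
m(\alpha,\beta)=\prod_{j=1}^Nh(kc_j). \label{Morris}
\end{equation}
Let $e=\prod_i(1-z_i)$. As $y_i\,e=e\,(y_i+1)$, the operator $G$ acts on $U$ and on $eU$ by scalars $\gamma_0$ and $\gamma_1$, with
\begin{equation*}
\frac{\gamma_0}{\gamma_1}=\prod_{j=1}^N\frac{kc_j+\alpha+\beta+1}{kc_j+\alpha+1}.
\end{equation*}
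By \eqref{kappa}, $\la Gf,u\ra$ depends only on the constant term of $f$. Taking $f=eu$ and $f=u$ gives $\gamma_1\la eu,u\ra=\gamma_0\la u,u\ra$. This says that $m(\alpha+1,\beta)=(\gamma_0/\gamma_1)\,m(\alpha,\beta)$, and the right side of \eqref{Morris} obeys the same recursion.

For $\re\beta>0$, the Taylor series of $\prod_i(1-z_i)^\beta$ converges uniformly on the torus. Different degrees are orthogonal for $\la\,,\ra_0$, so $m(0,\beta)=1$. Hence \eqref{Morris} holds for $\alpha\in\mathbb Z_{\ge0}$ and $\re\beta>0$.

Now fix $\delta\in\mathbb C$, put $(\alpha,\beta)=(s,s+\delta)$, and divide both sides of \eqref{Morris} by $4^{Ns}$. In a right half-plane the left side is holomorphic and bounded, since $s$ enters through $\prod_i|1-z_i|^{2s}$. The right side is holomorphic there and of polynomial growth, by Stirling's formula. The two agree at all large integers, so they coincide by Carlson's theorem. Analytic continuation gives \eqref{Morris} on the whole domain \eqref{range}.

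\section{The computation of the norms \eqref{qbi}}\label{B}

Put $\varrho_\eta=\la P_\eta,Q_\eta\ra/\la E_\eta,E_\eta'\ra_0$, and let $\varrho$ be the operator $E_\eta\mapsto\varrho_\eta E_\eta$. Let $f,g$ have degree at most $d$, with components $f_d,g_d$ of degree $d$. If one of them is orthogonal to all polynomials of degree less than $d$, then expansion in the $P_\eta$ and $Q_\eta$ gives
\begin{equation}
\la f,g\ra=\la\varrho f_d,g_d\ra_0. \label{top}
\end{equation}
Applied to $T_iP_\eta$ and $T_i'Q_\nu$, this shows that $\varrho$ commutes with $T_i$.

Two recursions for the $E_\eta$ are now needed \cite{BFq}. First, if $\eta_i<\eta_{i+1}$, then $T_iE_\eta$ has a nonzero component along $E_{s_{i,i+1}\eta}$. Hence $\varrho_\eta$ is symmetric in $\eta$. Second, if $\eta_N\ge1$ and $\nu=(\eta_N-1,\eta_1,\dots,\eta_{N-1})$, then $E_\eta$ is proportional to $\zeta\,T_{N-1}^{-1}\cdots T_1^{-1}E_\nu$. Hence $\varrho$ acts on $\zeta^{-1}E_\eta$ by $\varrho_\nu$.

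Replacing $g$ by $(Y')^{-1}(b\zeta-1)g$ in \eqref{qP} gives
\begin{equation}
\la(aY+\nabla)f,g\ra=\big\la f,\big(\zeta+(Y')^{-1}(1-b\zeta)\big)g\big\ra . \label{qP2}
\end{equation}
Take $f=P_\eta$ with $\eta_N\ge1$, and set $s=q^{\bar\eta_N}$. Let $g$ be the combination of the $Q$'s of degree $|\eta|-1$ whose leading part is $\zeta^{-1}E_\eta'$. By \eqref{top}, the right side of \eqref{qP2} is $(1-bs)\varrho_\eta\la E_\eta,E_\eta'\ra_0$.

On the left we may subtract $a\mathsf C_NP_\eta=asP_\eta$, which is orthogonal to $g$. By \eqref{qC}, what remains is $\big(\nabla+a(1-b)\mathsf L_b^{-1}\nabla Y\big)P_\eta$. It has degree $|\eta|-1$ and leading part
\begin{equation*}
\Big(1+\frac{a(1-b)s}{1-as}\Big)(1-s)\,\zeta^{-1}E_\eta=\frac{(1-s)(1-abs)}{1-as}\,\zeta^{-1}E_\eta .
\end{equation*}
Another use of \eqref{top} yields
\begin{equation*}
\varrho_\eta=\frac{(1-s)(1-abs)}{(1-as)(1-bs)}\,\varrho_\nu=\frac{h_q(s)}{h_q(s/q)}\,\varrho_\nu .
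\end{equation*}
Since $\bar\nu=(\bar\eta_N-1,\bar\eta_1,\dots,\bar\eta_{N-1})$, formula \eqref{qbi} follows by induction on $|\eta|$.

\begin{thebibliography}{99}\small
\bibitem{Askey} R. Askey, Discussion of Szeg\H{o}'s paper ``Beitr\"age zur Theorie der Toeplitzschen Formen'', in \emph{G\'abor Szeg\H{o}, Collected Papers}, vol. 1, Birkh\"auser, 1982, 303--305.
\bibitem{VZ} L. Vinet and A. Zhedanov, An algebraic treatment of the Askey biorthogonal polynomials on the unit circle, \emph{Forum Math. Sigma} 9 (2021), arXiv:2102.01779.
\bibitem{VZHahn} L. Vinet and A. Zhedanov, A unified algebraic underpinning for the Hahn polynomials and rational functions, \emph{J. Math. Anal. Appl.} 497 (2021).
\bibitem{LV} Q. Labriet and L. Vinet, Continuous representations of the meta Hahn algebra and special functions, arXiv:2610.21494.
\bibitem{CVZZ} V. V. Chea, L. Vinet, M. Zaimi and A. Zhedanov, An algebraic treatment of the Pastro polynomials on the real line, arXiv:2210.15260.
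\bibitem{Racah} N. Cramp\'e, Q. Labriet, L. Morey, S. Tsujimoto, L. Vinet and A. Zhedanov, Meta algebras and special functions: the Racah case, arXiv:2603.28839.
\bibitem{trio} N. Cramp\'e, W. Groenevelt, Q. Labriet, L. Morey, L. Vinet and C. Wagenaar, Bispectral rational functions and Leonard trios, arXiv:2601.15052.
\bibitem{Shi} G. Shibukawa, Multivariate circular Jacobi polynomials, arXiv:1404.7252.
\bibitem{vdBR} F. J. van de Bult and E. M. Rains, Limits of multivariate elliptic hypergeometric biorthogonal functions, arXiv:1110.1458.
\bibitem{vdBR2} F. J. van de Bult and E. M. Rains, Limits of multivariate elliptic beta integrals and related bilinear forms, arXiv:1110.1460.
\bibitem{FW} P. J. Forrester and S. O. Warnaar, The importance of the Selberg integral, \emph{Bull. Amer. Math. Soc.} 45 (2008), 489--534.
\bibitem{BF} T. H. Baker and P. J. Forrester, Nonsymmetric Jack polynomials and integral kernels, \emph{Duke Math. J.} 95 (1998), 1--50.
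\bibitem{BEF} A. Braverman, P. Etingof and M. Finkelberg, Cyclotomic double affine Hecke algebras, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020).
\bibitem{Opdam} E. M. Opdam, Harmonic analysis for certain representations of graded Hecke algebras, \emph{Acta Math.} 175 (1995), 75--121.
\bibitem{KS} F. Knop and S. Sahi, A recursion and a combinatorial formula for Jack polynomials, \emph{Invent. Math.} 128 (1997), 9--22.
\bibitem{Gri} S. Griffeth, Orthogonal functions generalizing Jack polynomials, \emph{Trans. Amer. Math. Soc.} 362 (2010), 6131--6157.
\bibitem{DL} C. F. Dunkl and J.-G. Luque, Vector-valued Jack polynomials from scratch, \emph{SIGMA} 7 (2011), 026.
\bibitem{Dunkl} C. F. Dunkl, Orthogonality measure on the torus for vector-valued Jack polynomials, \emph{SIGMA} 12 (2016), 033.
\bibitem{SZ} S. Sahi and G. Zhang, Biorthogonal expansion of non-symmetric Jack functions, \emph{SIGMA} 3 (2007), arXiv:0711.2401.
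\bibitem{CMV} M. J. Cantero, L. Moral and L. Vel\'azquez, Five-diagonal matrices and zeros of orthogonal polynomials on the unit circle, \emph{Linear Algebra Appl.} 362 (2003), 29--56.
\bibitem{BO} R. J. Beerends and E. M. Opdam, Certain hypergeometric series related to the root system $BC$, \emph{Trans. Amer. Math. Soc.} 339 (1993), 581--609.
\bibitem{DX} C. F. Dunkl and Y. Xu, \emph{Orthogonal Polynomials of Several Variables}, 2nd ed., Cambridge University Press, 2014.
\bibitem{Mac} I. G. Macdonald, \emph{Affine Hecke Algebras and Orthogonal Polynomials}, Cambridge University Press, 2003.
\bibitem{BFq} T. H. Baker and P. J. Forrester, A $q$-analogue of the type $A$ Dunkl operator and integral kernel, \emph{Int. Math. Res. Not.} (1997), 667--686.
\end{thebibliography}

\end{document}
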